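\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Av}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
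\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Diagonals of arbitrary matrices]{Diagonals of arbitrary matrices \\ and a theorem of Schur and Horn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schur--Horn theorem, diagonals of operators, majorization, Kadison--Singer problem}
\subjclass{Primary 47A12, 15A60; Secondary 47B15, 15B51.}

\begin{abstract}
  Schur and Horn showed that the diagonals of a selfadjoint matrix are the sequences which it majorizes.
  This fails already for normal $3 \times 3$ matrices, and the failure is responsible for the unexplained obstructions in Arveson's work on normal operators with finite spectrum.

  We prove that the Schur--Horn theorem holds for all matrices, normal or not, up to a universal constant.
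  There is a $c > 0$, independent of the dimension, such that if a traceless matrix $T$ majorizes $d$, then $cd$ is exactly the diagonal of $T$ in some orthonormal basis.
  In particular, the set of diagonals of every matrix is convex up to a universal factor.
  We also obtain versions for bounded operators with any constant below $1/4$.
  The proof combines the solution of the Kadison--Singer problem with an exact averaging procedure for sequences in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a separable complex Hilbert space $\Hil$.
Every orthonormal basis $\{e_j\}$ produces a sequence $(\angles{Te_j,e_j})$, called a \emph{diagonal} of $T$, and we write $\D(T)$ for the set of all such sequences.
The model for every description of $\D(T)$ is the following result \cite{Sch23,Hor54}.

\begin{theorem}[Schur, Horn]
  \label{thm:schur-horn}
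  If $T$ is a selfadjoint matrix with eigenvalue list $\lambda$, then $d \in \D(T)$ if and only if $d = S\lambda$ for some doubly stochastic matrix $S$.
\end{theorem}

In infinite dimensions Kadison \cite{Kad02} met a further, integer, obstruction for projections, and the selfadjoint theory has since been carried very far; see \cite{LW19} and \cite{BJ26}.
Much less is known without selfadjointness.
Arveson \cite{Arv07} extended Kadison's integer to normal operators whose spectrum is the vertex set of a polygon, and Loreaux \cite{Lor19} expressed it through essential codimension and restricted diagonalization.
Arveson also showed that there are other obstructions, which he left unidentified.
His example is finite dimensional in nature and belongs to the $3 \times 3$ case treated by Williams \cite{Wil71}.
If the eigenvalues of a normal matrix $N$ are the vertices of a triangle, the three midpoints of the edges are a doubly stochastic image of the eigenvalues, yet they do not form a diagonal of $N$.
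So $\D(N)$ is not even convex.

For normal operators, approximate substitutes for Theorem~\ref{thm:schur-horn} were found by Kennedy and Skoufranis \cite{KS15} and by Massey and Ravichandran \cite{MR16}.
For an arbitrary matrix it is known that the constant sequence with the correct sum is a diagonal (see \cite{Fil69}), and that $\D(T)$ is star-shaped about it \cite{CT96}.
For an arbitrary operator there is the following result \cite[Theorem~1.1]{MT19}, in which $W_e(T)$ is the essential numerical range.

\begin{theorem}[M\"uller, Tomilov]
  \label{thm:muller-tomilov}
  If every $d_j$ lies in the interior of $W_e(T)$ and $\sum_j \dist(d_j, \C \setminus W_e(T)) = \infty$, then $d \in \D(T)$.
\end{theorem}

This says nothing about matrices or compact operators.
To our knowledge no converse to Schur's theorem, even an approximate one with constants independent of the dimension, has been available for general matrices.
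To state one, we need a form of majorization which does not mention eigenvalues.
Recall that a \emph{density operator} is a positive operator of trace one.

\begin{definition}
  \label{def:majorization}
  Let $\dim \Hil = n \le \infty$.
  A sequence $d = (d_j)_{j=1}^n$ is \emph{majorized by} $T$ if there are density operators $\rho_j$ such that
  \begin{equation*}
    \sum_j \rho_j = I \quad\text{and}\quad d_j = \trace(\rho_j T) \ \text{ for all } j,
  \end{equation*}
  the sum converging strongly.
  The set of sequences majorized by $T$ is denoted $\M(T)$.
\end{definition}

Taking the $\rho_j$ to be rank one projections shows that $\D(T) \subseteq \M(T)$.
The set $\M(T)$ is convex, and for a matrix, membership in it is a semidefinite feasibility problem.
For a normal matrix it consists of the doubly stochastic images of the eigenvalue list, so Theorem~\ref{thm:schur-horn} says that $\D(T) = \M(T)$ when $T$ is selfadjoint.

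Our aim is to show that all the obstructions separating $\D(T)$ from $\M(T)$, taken together, cost only a universal constant.
Namely (Theorem~\ref{thm:main}), there is a $c > 0$ such that
\begin{equation}
  \label{eq:main}
  c\,\M(T) \subseteq \D(T) \subseteq \M(T)
\end{equation}
for every traceless matrix $T$ of every size.
The first inclusion involves no closure, error term or enlargement of the space.
We first use the theorem of Marcus, Spielman and Srivastava \cite{MSS15} to represent a majorized sequence by a Bessel family of unit vectors (Proposition~\ref{prop:bessel}).
A dilation inside the given space then realizes the majorized sequences in which most entries vanish (Proposition~\ref{prop:sparse}).
The general case is reduced to this one by a result on sequences in the plane which is independent of $T$ (Proposition~\ref{prop:sparsification}).
Consequences include a Schur--Horn theorem for normal matrices and an analogue of Thompson's theorem for weighted shifts (Corollaries~\ref{cor:normal} and~\ref{cor:thompson}).
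Example~\ref{ex:directional} shows that Definition~\ref{def:majorization} cannot be replaced by Schur's inequalities for the real parts of the rotations of $T$.
We finish with operators on infinite dimensional spaces (Theorem~\ref{thm:infinite}).

The closest earlier idea that we know comes from quantum information theory.
Kotowski and Oszmaniec \cite{KO25} combined the Kadison--Singer theorem with a dilation to show that, after a fixed amount of depolarizing noise, any measurement can be simulated by randomizing and post-processing projective measurements.
Theirs is a statement about convex combinations of many bases, whereas \eqref{eq:main} produces a single basis.

\section{Majorization by an operator}
\label{sec:majorization}

We regard $\C$ as a Euclidean plane.
Write $T = A+iB$ with $A,B$ selfadjoint.
For a real-linear map $L : \C \to \C$, put $L(T) := L(1)A + L(i)B$, and let $L$ act on sequences entrywise.
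Then
\begin{equation*}
  \D(L(T)) = L\big(\D(T)\big) \quad\text{and}\quad \M(L(T)) = L\big(\M(T)\big).
\end{equation*}
The letter $\ell$ always denotes a real-linear functional $\C \to \R$, so that $\ell(T)$ is selfadjoint.
We write $\norm{\cdot}_1, \norm{\cdot}_2$ for the trace and Hilbert--Schmidt norms, $\norm{\cdot}_2$ also for the Euclidean norm of a sequence, $\one$ for the constant sequence $1$, and $yy^{*}$ for the operator $\angles{\cdot,y}y$.

For a matrix $T$, the sets $\D(T)$ and $\M(T)$ are compact, and $\M(T)$ is invariant under doubly stochastic matrices.
If $\trace T = 0$, then $0 \in \M(T)$ and every element of $\M(T)$ has sum zero.
The first lemma provides a large neighborhood of $0$ in $\M(T)$.

\begin{lemma}
  \label{lem:neighborhood}
  Let $T$ be a traceless $n \times n$ matrix.
  If $u \in \C^n$ has sum zero and $\abs{\ell(u_j)} \le \norm{\ell(T)}_1/4n$ for all $j$ and $\ell$, then $u \in \M(T)$.
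\end{lemma}

\begin{proof}
  The set $Z := \{ \trace(XT)/n \mid X = X^{*},\ \norm{X} \le 1 \}$ is compact, convex and symmetric, with support function $\norm{\ell(T)}_1/n$.
  Hence $4u_j \in Z$.
  If $Z$ has interior, choose $p,q \in Z$ spanning a parallelogram of maximal area.
  By Cramer's rule, $4u_j = \alpha_j p + \beta_j q$ with $\alpha_j,\beta_j \in [-1,1]$, and $\sum \alpha_j = \sum \beta_j = 0$.
  If $Z$ is a segment, the same holds with $p$ an endpoint, $q = 0$ and $\beta_j = 0$.
  Subtracting scalars, we find traceless selfadjoint $X,Y$ of norm at most $2$ with $\trace(XT) = np$ and $\trace(YT) = nq$.
  Now take
  \begin{equation*}
    \rho_j := \frac{1}{n} \Big( I + \frac{\alpha_j X + \beta_j Y}{4} \Big). \qedhere
  \end{equation*}
\end{proof}

We need two known theorems.
The first is from \cite{FF94}; for matrices it is the classical fact that a traceless matrix has a zero diagonal.
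The second is \cite[Theorem~1.4]{MSS15} with $\epsilon = 1$.
It is stated there with $\sum \mathbb{E}\, v_jv_j^{*} = I$, and the form below follows by adjoining deterministic vectors.

\begin{theorem}[Fan, Fong]
  \label{thm:fan-fong}
  An operator $T$ has a zero diagonal if and only if $\trace \ell(T)_+ = \trace \ell(T)_-$ in $[0,\infty]$ for every $\ell$.
\end{theorem}

\begin{theorem}[Marcus, Spielman, Srivastava]
  \label{thm:mss}
  Let $v_1,\ldots,v_m$ be independent random vectors in a finite dimensional Hilbert space, each taking finitely many values.
  If $\sum_j \mathbb{E}\, v_jv_j^{*} \le I$ and $\mathbb{E} \norm{v_j}^2 \le 1$ for all $j$, then $\sum_j v_jv_j^{*} \le 4I$ with positive probability.
\end{theorem}

Together they allow us to replace density operators by unit vectors without changing a single entry of $d$.
For matrices, the decomposition in the first paragraph of the proof is that of Huang and Zhang \cite{HZ07}.

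\begin{proposition}
  \label{prop:bessel}
  Let $d \in \M(T)$ and $b > 4$.
  There are unit vectors $y_j$ such that
  \begin{equation*}
    \angles{Ty_j,y_j} = d_j \ \text{ for all } j \quad\text{and}\quad \sum_j y_jy_j^{*} \le bI.
  \end{equation*}
  If $\Hil$ is finite dimensional, we may take $b = 4$.
\end{proposition}

\begin{proof}
  Let $\rho_j$ be as in Definition~\ref{def:majorization}.
  The operator $\rho_j^{1/2}(T-d_j)\rho_j^{1/2}$ is trace-class with trace zero, so it has a zero diagonal in some orthonormal basis $\{u_i\}$.
  Normalizing the nonzero vectors among the $\rho_j^{1/2}u_i$, we obtain a convex combination
  \begin{equation*}
    \rho_j = \sum_i p_{ji}\, y_{ji}y_{ji}^{*}, \qquad \norm{y_{ji}} = 1, \quad \angles{Ty_{ji},y_{ji}} = d_j.
  \end{equation*}

  In finite dimensions, choose $y_j = y_{ji}$ with probability $p_{ji}$, independently for different $j$, and apply Theorem~\ref{thm:mss}.
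  In infinite dimensions, first retain for each $j$ finitely many terms of total weight at least $4/b$, and renormalize the weights.
  Then $\mathbb{E}\, y_jy_j^{*} \le (b/4)\rho_j$.
  For each $m$, Theorem~\ref{thm:mss} applied to $(4/b)^{1/2}y_1, \ldots, (4/b)^{1/2}y_m$ gives a choice with $\sum_{j \le m} y_jy_j^{*} \le bI$.
  Each $y_j$ has finitely many possible values, so a diagonal argument gives one choice which works for all $m$.
\end{proof}

A finite Bessel family can be made orthonormal by adding vectors from a subspace on which $T$ looks scalar.

\begin{lemma}
  \label{lem:dilation}
  Let $0 < \theta < 1$, and let $y_1,\ldots,y_k$ be unit vectors with $\theta \sum y_jy_j^{*} \le I$.
  Suppose $F$ is a $k$-dimensional subspace, orthogonal to all the vectors $y_j, Ty_j, T^{*}y_j$, on which the compression of $T$ is $\lambda I$.
  Then there are orthonormal vectors $e_1,\ldots,e_k$ with
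  \begin{equation*}
    \angles{Te_j,e_j} = \theta \angles{Ty_j,y_j} + (1-\theta)\lambda.
  \end{equation*}
\end{lemma}

\begin{proof}
  The Gram matrix $G$ of the $y_j$ satisfies $\theta G \le I$.
  So there are $z_1,\ldots,z_k \in F$ with Gram matrix $I - \theta G$, and we set $e_j := \theta^{1/2}y_j + z_j$.
  These vectors are orthonormal, $\norm{z_j}^2 = 1-\theta$, and the cross terms in $\angles{Te_j,e_j}$ vanish.
\end{proof}

\section{Averaging}
\label{sec:averaging}

Let $\tau_{ij}$ be the $n \times n$ matrix which transposes the coordinates $i$ and $j$.
We denote by $\Av_n$ the closed semigroup generated by the matrices $(1-t)I + t\tau_{ij}$ with $0 \le t \le 1$.
It is a compact set of doubly stochastic matrices.
Its relevance comes from the following observation, which underlies the star-shapedness theorem of Cheung and Tsing \cite{CT96}.

\begin{lemma}
  \label{lem:invariance}
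  For every $n \times n$ matrix $T$, $\Av_n \D(T) \subseteq \D(T)$.
\end{lemma}

\begin{proof}
  Let $d$ be the diagonal in the basis $\{e_j\}$, and compress $T$ to the span of $e_i,e_j$.
  By the Toeplitz--Hausdorff theorem, some unit vector in this span gives the value $(1-t)d_i + td_j$.
  Since the trace of the compression is $d_i+d_j$, a unit vector orthogonal to it gives $td_i + (1-t)d_j$.
  Thus $\D(T)$ is invariant under the generators, and it is closed.
\end{proof}

Each $\exp(-s(I-\tau_{ij}))$ with $s \ge 0$ is one of the generators.
By the Lie product formula,
\begin{equation}
  \label{eq:laplacian}
  \exp\Big( -\sum_{i<j} a_{ij}(I - \tau_{ij}) \Big) \in \Av_n \quad\text{whenever all } a_{ij} \ge 0.
\end{equation}
Taking the $a_{ij}$ equal on the pairs in some set of indices and zero otherwise, we see that the entries in that set may be contracted toward their mean by any factor in $[0,1]$.
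In particular, for a traceless matrix $T$,
\begin{equation}
  \label{eq:star}
  t\,\D(T) \subseteq \D(T) \quad\text{for } 0 \le t \le 1.
\end{equation}

\subsection{Averaging in a fixed dimension}

For $x \in \C^n$, let $x^{\circ}$ be the result of subtracting the mean of $x$ from each entry.

\begin{lemma}
  \label{lem:local}
  For each $n \ge 2$ there is an $\eta_n > 0$ with the following property.
  If $x,z \in \C^n$ have the same sum and $\norm{\ell(z^{\circ})}_2 \le \eta_n \norm{\ell(x^{\circ})}_2$ for every $\ell$, then $z \in \Av_n x$.
\end{lemma}

\begin{proof}
  Let $V \subseteq \R^n$ be the space of vectors with sum zero, and let $\mathcal{S}$ be the semigroup of restrictions to $V$ of elements of $\Av_n$.
  The assignment $\ell(x^{\circ}) \mapsto \ell(z^{\circ})$ extends to an operator on $V$ of norm at most $\eta_n$, and $\Av_n$ fixes $\one$.
  So it suffices to show that $\mathcal{S}$ contains a neighborhood of the zero operator.

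  Call a family $\mathcal{F}$ of operators on $V$ \emph{admissible} if $\epsilon \mathcal{F} \subseteq \mathcal{S}$ for some $\epsilon > 0$.
  Since $\mathcal{S}$ contains $tI$ for $0 \le t \le 1$, finite unions and finite products of admissible families are admissible.

  On $V$ we have $I - \tau_{ij} = 2\Pi_{ij}$, where $\Pi_{ij}$ is a rank one orthogonal projection.
  The $\Pi_{ij}$ are linearly independent, so by counting they form a basis of the symmetric operators on $V$, and their sum is $(n/2)I$.
  If $P$ ranges over a compact set of positive definite operators and $s$ is large, the coefficients of $sI - \log P$ in this basis are therefore nonnegative.
  By \eqref{eq:laplacian}, $e^{-s}P \in \mathcal{S}$.
  Thus compact sets of positive definite operators are admissible.

  Next fix a plane in $V$, and positive definite operators $P,Q$ which do not commute and equal the identity on the orthogonal complement of the plane.
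  For $0 \le t \le 1$, the operator $R_t := P^tQ\abs{P^tQ}^{-1}$ is a rotation of this plane depending continuously on $t$.
  We have $R_0 = I$, and $R_1 \ne I$ because $PQ$ is not symmetric.
  The family $\{R_t\}$ is admissible, and a fixed power of it contains all rotations of the plane.
  Every orthogonal operator on $V$ is a product of a bounded number of rotations of coordinate planes, for a fixed orthonormal basis of $V$, and possibly the reflection $\tau_{12}$.
  So the orthogonal group is admissible.

  Finally, $I - t\Pi_{12} \in \mathcal{S}$ for $0 \le t \le 1$.
  By the singular value decomposition, every contraction on $V$ is a product of $n-1$ such operators and $n$ orthogonal ones.
  Hence the unit ball is admissible.
\end{proof}

\subsection{Averaging long sequences}

The constant $\eta_n$ depends on $n$, but we will only use it for bounded $n$.
Long sequences are treated a few entries at a time, with one entry carrying the accumulated error.
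The error is controlled by the Steinitz lemma \cite{GS80}: vectors in the plane of length at most $r$ and with sum zero can be ordered so that all partial sums have length at most $2r$.
Let $\omega := e^{2\pi i/3}$.

\begin{lemma}
  \label{lem:groups}
  There is a $\gamma > 0$ with the following property.
  Suppose $\{1,\ldots,n\}$ is partitioned into groups of size at most $60$, each containing three marked indices.
  Let $x,z \in \C^n$ have the same sum.
  Assume that in each group the marked entries of $x$ are within $\gamma$ of $1,\omega,\omega^2$ respectively, and that the unmarked entries of $x$ and all entries of $z$ have modulus at most $\gamma$.
  Then $z \in \Av_n x$.
\end{lemma}

\begin{proof}
  For a group $g$, let $\Delta_g := \sum_{j \in g} (x_j - z_j)$.
  These numbers have sum zero, and $\abs{\Delta_g} \le 120\gamma$ because $1+\omega+\omega^2 = 0$.
  Order the groups as $g_1,\ldots,g_q$ so that the partial sums $\sigma_r := \Delta_{g_1} + \cdots + \Delta_{g_r}$ have modulus at most $240\gamma$.
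  Choose an index $j_r \in g_r$ for each $r$.

  We modify $x$ in $q$ steps.
  After step $r$, the entries in $g_1 \cup \cdots \cup g_r$ are to agree with $z$, except that entry $j_r$ is to be $z_{j_r} + \sigma_r$; the later groups are untouched.
  Step $r$ involves only the indices in $g_r$ together with $j_{r-1}$ (if $r > 1$).
  Let $x',z'$ be the current and the desired values on these at most $61$ indices.
  They have the same sum.
  For $\ell$ of norm one, the three marked entries give
  \begin{equation*}
    \norm{\ell(x'^{\circ})}_2 \ge \sqrt{3/2} - \sqrt{3}\,\gamma, \qquad\text{while}\qquad \norm{\ell(z'^{\circ})}_2 \le 241\sqrt{61}\,\gamma.
  \end{equation*}
  If $\gamma$ is small in terms of $\eta_3,\ldots,\eta_{61}$, Lemma~\ref{lem:local} performs the step.
  Since $\sigma_q = 0$, the last step produces $z$.
\end{proof}

The next result is the main one of this section.
It says that, at the cost of a constant factor, any sequence with sum zero can be concentrated on a sixth of the indices and then recovered exactly.

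\begin{proposition}
  \label{prop:sparsification}
  There is an $\epsilon > 0$ such that the following holds for all $n \ge 60$.
  For every $d \in \C^n$ with sum zero, there is a doubly stochastic matrix $S$ such that $w := Sd$ has at most $n/6$ nonzero entries and $\epsilon d \in \Av_n w$.
\end{proposition}

\begin{proof}
  Take $\epsilon := \min\{\gamma/480, 1/1000\}$, with $\gamma$ from Lemma~\ref{lem:groups}.
  By compactness, the set of $d$ for which the conclusion holds is closed, so we may assume that the entries of $d$ span $\C$ over $\R$.
  Then $\ell \mapsto \frac{1}{n}\sum_j \abs{\ell(d_j)}$ is a norm on a two dimensional space.
  The conclusion is unaffected by applying an invertible real-linear map to $d$, so by John's theorem we may arrange that
  \begin{equation}
    \label{eq:john}
    \norm{\ell} \le \frac{1}{n} \sum_j \abs{\ell(d_j)} \le \sqrt{2}\,\norm{\ell} \quad\text{for all } \ell.
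  \end{equation}
  The upper bound gives $\sum \abs{d_j} \le 3n$.
  The lower bound and Lemma~\ref{lem:neighborhood}, applied to $\diag(d)$, show that every $u$ with sum zero and $\max \abs{u_j} \le 1/4$ is a doubly stochastic image of $d$.

  Let $\Lambda := \{ j \mid \abs{d_j} > 60 \}$ and $s := \sum_{j \in \Lambda} d_j$.
  Then $\abs{\Lambda} \le n/20$ and $\abs{s} \le 3n$.
  Put $q := \lfloor n/30 \rfloor \ge n/60$, and partition the complement $\Lambda^c$ into $q$ groups whose sizes are as equal as possible.
  These sizes lie between $3$ and $60$.
  Mark three indices in each group and attach to them the labels $v_j = 1,\omega,\omega^2$.
  Define
  \begin{equation*}
    w_j :=
    \begin{cases}
      \epsilon d_j & \text{if } j \in \Lambda, \\
      v_j/8 - \epsilon s/3q & \text{if } j \text{ is marked}, \\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation*}
  The sum of $w$ is zero, and $w$ has at most $n/20 + n/10 \le n/6$ nonzero entries.
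  Note that $\abs{s}/3q \le 60$.

  Let $d'$ be obtained from $d$ by replacing the entries in $\Lambda^c$ by their mean, which has modulus $\abs{s}/\abs{\Lambda^c} \le 4$.
  The sequence $u := (w - \epsilon d')/(1-\epsilon)$ has sum zero and vanishes on $\Lambda$, and
  \begin{equation*}
    \abs{u_j} \le \frac{1/8 + 64\epsilon}{1-\epsilon} \le \frac{1}{4}.
  \end{equation*}
  Both $d'$ and $u$ are thus doubly stochastic images of $d$, and so is $w = \epsilon d' + (1-\epsilon)u$.

  It remains to pass from $w$ to $\epsilon d$.
  These sequences agree on $\Lambda$, and on $\Lambda^c$ both have sum $-\epsilon s$.
  Since $8 \cdot 60\epsilon \le \gamma$, Lemma~\ref{lem:groups} applies to the restrictions of $8w$ and $8\epsilon d$ to $\Lambda^c$.
  Therefore $\epsilon d \in \Av_n w$.
\end{proof}

\section{The Schur--Horn Theorem Revisited}
\label{sec:schur-horn}

We now combine the two preceding sections.
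To apply Lemma~\ref{lem:dilation} in finite dimensions we use a theorem of Li, Poon and Sze \cite{LPS09}: every matrix of size at least $3k-2$ has a scalar compression to some $k$-dimensional subspace.
We have no control over the scalar, but one further averaging cancels it exactly.

\begin{proposition}
  \label{prop:sparse}
  Let $T$ be a traceless $n \times n$ matrix with $n \ge 6$.
  If $w \in \M(T)$ has at most $n/6$ nonzero entries, then $w/48 \in \D(T)$.
\end{proposition}

\begin{proof}
  Let $k := \lfloor n/6 \rfloor \ge n/12$.
  After a permutation, $w_j = 0$ for $j > k$, and so $w_1 + \cdots + w_k = 0$.
  Proposition~\ref{prop:bessel} gives unit vectors $y_1,\ldots,y_k$ with $\angles{Ty_j,y_j} = w_j$ and $\sum y_jy_j^{*} \le 4I$.
  The orthogonal complement of the vectors $y_j,Ty_j,T^{*}y_j$ has dimension at least $n - 3k \ge 3k$.
  It therefore contains a $k$-dimensional subspace on which $T$ compresses to a scalar $\lambda$.

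  By Lemma~\ref{lem:dilation} with $\theta = 1/4$, there is a diagonal of $T$ whose first $k$ entries are $(w_j + 3\lambda)/4$.
  By Lemma~\ref{lem:invariance} we may replace the other $n-k$ entries by their mean, which is $-3k\lambda/4(n-k)$ because $\trace T = 0$.
  For each $j \le k$, average entry $j$ with entry $k+j$ so that entry $j$ becomes
  \begin{equation*}
    \frac{k}{n} \cdot \frac{w_j + 3\lambda}{4} - \frac{n-k}{n} \cdot \frac{3k\lambda}{4(n-k)} = \frac{k}{4n}\, w_j.
  \end{equation*}
  The first $k$ entries now have sum zero, hence so do the others, and we replace the others by their mean once more.
  This shows $(k/4n)w \in \D(T)$.
  Since $k/4n \ge 1/48$, \eqref{eq:star} finishes the proof.
\end{proof}

The remaining small dimensions are handled by compactness, for which we need one more fact.

\begin{lemma}
  \label{lem:spanning}
  Let $n \ge 3$, and let $A,B$ be linearly independent traceless selfadjoint $n \times n$ matrices.
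  Then $T = A+iB$ has a diagonal whose entries span $\C$ over $\R$.
\end{lemma}

\begin{proof}
  Suppose not.
  No nonzero real combination of $A$ and $B$ is semidefinite, so $0$ is an interior point of the numerical range of $T$.
  Hence there is a unit vector $x$ with $\angles{Bx,x} = 0$ and $\angles{Ax,x} \ne 0$.
  For any such $x$, our supposition forces $\angles{By,y} = 0$ for all $y \perp x$.
  Then $B = xv^{*} + vx^{*}$ for some nonzero $v \perp x$, so $B$ has rank two and $x$ lies in its range.
  Choose a unit vector $h \in \ker B$.
  For small $t \ne 0$, the normalization of $x + th$ has the same two properties as $x$ but is not in the range of $B$, a contradiction.
\end{proof}

\begin{theorem}
  \label{thm:main}
  There is a constant $c > 0$ such that, for every $n$ and every traceless complex $n \times n$ matrix $T$,
  \begin{equation*}
    c\,\M(T) \subseteq \D(T) \subseteq \M(T).
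  \end{equation*}
  Equivalently, if an arbitrary matrix $T$ with normalized trace $\mu$ majorizes $d$, then $\mu\one + c(d - \mu\one)$ is a diagonal of $T$.
\end{theorem}

\begin{proof}
  Let $T$ be traceless and $d \in \M(T)$.
  Suppose first that $n \ge 60$, and take $w = Sd$ from Proposition~\ref{prop:sparsification}.
  Then $w \in \M(T)$, so $w/48 \in \D(T)$ by Proposition~\ref{prop:sparse}.
  Since $\epsilon d \in \Av_n w$, Lemma~\ref{lem:invariance} gives $\epsilon d/48 \in \D(T)$.

  If $n \le 2$, then $d \in \D(T)$ by the Toeplitz--Hausdorff theorem.
  If the real and imaginary parts $A,B$ of $T$ are linearly dependent, then $d \in \D(T)$ by Theorem~\ref{thm:schur-horn}.

  There remains the case $3 \le n < 60$ with $A,B$ independent.
  After applying an invertible real-linear map, we may assume $A,B$ are orthonormal in the Hilbert--Schmidt inner product.
  The traceless matrices normalized in this way form a compact set, and on it the function
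  \begin{equation*}
    T \longmapsto \max_{x \in \D(T)}\ \min_{\norm{\ell} = 1} \norm{\ell(x)}_2
  \end{equation*}
  is continuous.
  It is positive by Lemma~\ref{lem:spanning}, so it has a lower bound $\beta_n > 0$.
  On the other hand, for $\norm{\ell} = 1$ the Cauchy--Schwarz inequality gives
  \begin{equation*}
    \norm{\ell(d)}_2^2 \le \sum_j \trace\big(\rho_j\, \ell(T)^2\big) = \norm{\ell(T)}_2^2 = 1.
  \end{equation*}
  By Lemmas~\ref{lem:local} and~\ref{lem:invariance}, $\eta_n\beta_n d \in \D(T)$.

  In view of \eqref{eq:star}, we may take for $c$ the least of $\epsilon/48$ and the numbers $\eta_n\beta_n$ with $3 \le n < 60$.
\end{proof}

The first corollary collects three immediate consequences.
In (iii), $W_C(T) := \{ \trace(CUTU^{*}) \mid U \text{ unitary} \}$ is the $C$-numerical range, which need not be convex even for normal $C$ and $T$ \cite{AT83}.

\begin{corollary}
  \label{cor:normal}
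  Let $T$ be a traceless $n \times n$ matrix and let $c$ be as in Theorem~\ref{thm:main}.
  \begin{enumerate}
  \item If $T$ is normal with eigenvalue list $\lambda$, then $cS\lambda \in \D(T)$ for every doubly stochastic $S$.
  \item If $d$ has sum zero and $\abs{\ell(d_j)} \le c\norm{\ell(T)}_1/4n$ for all $j$ and $\ell$, then $d \in \D(T)$.
  \item $c \conv \D(T) \subseteq \D(T)$, and $c \conv W_C(T) \subseteq W_C(T)$ for every normal $C$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (i), use the density operators which are diagonal in an eigenbasis of $T$ with entries the rows of $S$.
  For (ii), use Lemma~\ref{lem:neighborhood}.
  For (iii), $\M(T)$ is convex, and $W_C(T)$ is a linear image of $\D(T)$.
\end{proof}

Thompson \cite{Tho77} described the diagonals of the matrices $UTV$, with $U,V$ independent unitaries, in terms of the singular values of $T$.
For a weighted shift we obtain a description of the same kind, up to a constant, with $V = U^{*}$.
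We write $\abs{d} \prec_w s$ if for each $k$ the sum of the $k$ largest $\abs{d_j}$ is at most $s_1 + \cdots + s_k$.

\begin{corollary}
  \label{cor:thompson}
  Let $T$ be an $n \times n$ matrix which is unitarily equivalent to $\zeta T$ whenever $\abs{\zeta} = 1$, such as a nilpotent weighted shift, and let $s_1 \ge \cdots \ge s_n$ be its singular values.
  Every diagonal $d$ of $T$ has sum zero and satisfies $\abs{d} \prec_w s$.
  Conversely, if $d$ has these two properties, then $cd/1248 \in \D(T)$.
\end{corollary}

\begin{proof}
  The first assertion is Ky Fan's inequality, since $\trace T = 0$.
  For the converse we may assume $n \ge 2$.
  The matrices $A = \re T$, $-A$ and $\im T$ are unitarily equivalent.
  Hence for $k \le n/2$ the sum of the $k$ largest eigenvalues of $A$ is at least $(s_1 + \cdots + s_k)/4$.

  For $g \in \C^n$ put $N(g) := \sum_j g_j^{*} s_j$, where $g^{*}$ is the decreasing rearrangement of $\abs{g}$.
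  This is a seminorm, and $\re \sum \bar g_j d_j \le N(g)$.
  By Theorem~\ref{thm:main} and the separation theorem, it suffices to find, for each $g$ with sum zero, some $z \in \M(T)$ with $\re \sum \bar g_j z_j \ge N(g)/1248$.

  The plane is covered by $26$ rotations of the sector $\Sigma := \{ h \mid \abs{\im h} \le (\re h)/8 \}$.
  So the indices split into at most $78$ sets of size at most $n/2$, on each of which $g$ takes values in one of these sectors.
  For one such set $\Lambda$ we have $N(g\one_{\Lambda}) \ge N(g)/78$.
  Since $\M(T)$ is invariant under rotations and permutations, we may assume that $\Lambda = \{1,\ldots,k\}$, that $g_1,\ldots,g_k \in \Sigma$, and that their real parts are decreasing.

  Let $x_1,\ldots,x_k$ be orthonormal eigenvectors for the $k$ largest eigenvalues of $A$, in decreasing order.
  There is a diagonal $z$ of $T$ with $z_j = \angles{Tx_j,x_j}$ for $j \le k$ and with all other entries equal.
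  Put $h_j := g_j + (g_1 + \cdots + g_k)/(n-k)$ for $j \le k$.
  Then $h_j \in \Sigma$, and the numbers $a_j := \re h_j \ge \abs{g_j}/2$ are decreasing.
  As $g$ and $z$ have sum zero, summation by parts gives
  \begin{equation*}
    \re \sum_{j=1}^n \bar g_j z_j = \re \sum_{j=1}^k \bar h_j z_j \ge \sum_{j=1}^k a_j \Big( \re z_j - \frac{\abs{z_j}}{8} \Big) \ge \frac{1}{8} \sum_{j=1}^k a_j s_j \ge \frac{N(g\one_{\Lambda})}{16}. \qedhere
  \end{equation*}
\end{proof}

\begin{example}
  \label{ex:directional}
  A diagonal $d$ of $T$ satisfies $\ell(d) \in \D(\ell(T))$ for every $\ell$; these are Schur's inequalities in all directions.
  One might hope to use them in Theorem~\ref{thm:main} in place of Definition~\ref{def:majorization}.
  We show that this loses a factor of order at least $\log n$.

  For $n \ge 16$, let $T = A+iB$ on $\C^2 \oplus \C^{n-2}$, where
  \begin{equation*}
    A := \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} \oplus 0, \qquad B := \begin{pmatrix} 0 & 0 \\ 0 & 1 \end{pmatrix} \oplus \frac{-1}{n-2}\, I.
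  \end{equation*}
  Let $m := \lfloor \frac{1}{4}\log_2 n \rfloor$ and $w_j := 2^{-j} + i4^{-j}$.
  With $\delta_j$ the standard basis vectors, put
  \begin{equation*}
    d := \frac{1}{8} \sum_{j=1}^m w_j (\delta_j - \one/n).
  \end{equation*}

  Let $\ell(z) = \alpha \re z + \beta \im z$.
  Both $\mu(\ell) := \big(\beta + \sqrt{\beta^2 + 4\alpha^2}\big)/2$ and $-\mu(-\ell)$ are eigenvalues of $\ell(T)$.
  We claim that $\sum_j \ell(w_j)_+ \le 4\mu(\ell)$.
  If $\beta \ge 0$, this follows from $\mu(\ell) \ge \max\{\abs{\alpha},\beta\}$.
  If $\beta < 0$ and $\alpha \le 0$, the sum is zero.
  If $\beta < 0 < \alpha$, only the terms with $2^{-j} < \alpha/\abs{\beta}$ contribute, so the sum is at most $\alpha \min\{1, 2\alpha/\abs{\beta}\}$, while $\mu(\ell) \ge \alpha^2/(\alpha + \abs{\beta})$.
  This proves the claim.
  Now $t(\delta_j - \one/n) \in \M(\ell(T))$ for every eigenvalue $t$ of $\ell(T)$.
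  By the claim for $\ell$ and $-\ell$, the sequence $\ell(d)$ is a convex combination of such sequences and $0$.
  Hence $\ell(d) \in \M(\ell(T)) = \D(\ell(T))$ for every $\ell$.

  Suppose that $\theta d \in \M(T)$ for some $\theta \ge n^{-1/2}$, and let $p_j,q_j$ be the first two diagonal entries of the corresponding $\rho_j$.
  For $j \le m$ we have $\re d_j \ge 2^{-j}/16$, $\im d_j \le 4^{-j}/8$ and $4^{-j} \ge n^{-1/2}$.
  Therefore
  \begin{equation*}
    q_j \le \theta \im d_j + \frac{1}{n-2} \le \frac{17}{8}\, \theta\, 4^{-j} \quad\text{and}\quad \frac{\theta\, 2^{-j}}{16} \le \theta \re d_j \le 2\sqrt{p_jq_j},
  \end{equation*}
  which give $p_j \ge \theta/2176$.
  Since $\sum p_j = 1$, we conclude that $\theta \le 2176/m$.
\end{example}

We close with infinite dimensions, where the constant becomes explicit.
The role of the normalized trace is played by a point $\lambda$ for which $\lambda\one$ is a diagonal.
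Part (i) prescribes entries outside the essential numerical range, which Theorem~\ref{thm:muller-tomilov} does not reach.
Part (ii) covers compact operators.
Like the theorem of Gohberg and Markus for selfadjoint trace-class operators (see \cite[Section~2]{LW19}), it is stated up to additional zeros.

\begin{theorem}
  \label{thm:infinite}
  Let $T$ be a bounded operator on an infinite dimensional separable Hilbert space, let $d \in \M(T)$, and let $0 < \theta < 1/4$.
  \begin{enumerate}
  \item If $\lambda$ is an interior point of $W_e(T)$, then $\lambda\one + \theta(d - \lambda\one) \in \D(T)$.
  \item There is an orthonormal sequence $\{e_j\}$ in $\Hil \oplus \ell^2$ with $\angles{(T \oplus 0)e_j,e_j} = \theta d_j$ for all $j$.
    If $T$ has a zero diagonal, then $\theta d \oplus 0 \in \D(T \oplus 0)$, where infinitely many zeros are adjoined to $\theta d$.
  \end{enumerate}
\end{theorem}

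\begin{proof}
  Choose $4 < b < 1/\theta$, and let $y_j$ be the unit vectors given by Proposition~\ref{prop:bessel}.

  (i)
  We may assume $\lambda = 0$.
  The $y_j$ tend weakly to zero, so every limit point of $d$ lies in $W_e(T)$.
  Hence for some $k$ the entries $\theta d_j$ with $j > k$ lie in a compact subset of the interior of $W_e(T)$.
  Every subspace of finite codimension contains a unit vector $f$ with $\angles{Tf,f} = 0$, because $0$ is interior to $W_e(T)$.
  Choose $k$ such vectors successively, each orthogonal to $y_1,\ldots,y_k$, to the vectors already chosen, and to the images of all of these under $T$ and $T^{*}$.
  Their span satisfies the hypotheses of Lemma~\ref{lem:dilation} with scalar $0$.
  So there are orthonormal vectors $e_1,\ldots,e_k$ with $\angles{Te_j,e_j} = \theta d_j$.
  The compression of $T$ to their orthogonal complement has the same essential numerical range as $T$, and by Theorem~\ref{thm:muller-tomilov} it has the diagonal $(\theta d_j)_{j > k}$.

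  (ii)
  Define $Y : \ell^2 \to \Hil$ by $Y\delta_j := \theta^{1/2}y_j$.
  Then $\norm{Y} < 1$, so $X := (I - YY^{*})^{1/2}$ is invertible, and
  \begin{equation*}
    U := \begin{pmatrix} X & Y \\ -Y^{*} & (I - Y^{*}Y)^{1/2} \end{pmatrix}
  \end{equation*}
  is a unitary on $\Hil \oplus \ell^2$.
  The diagonal blocks of $U^{*}(T \oplus 0)U$ are $XTX$ and $Y^{*}TY$.
  The second has diagonal $\theta d$, which proves the first assertion.

  Now suppose $T$ has a zero diagonal.
  We use Theorem~\ref{thm:fan-fong} to show that $XTX$ has one too.
  Fix $\ell$ and put $H := \ell(T)$, so that $\trace H_+ = \trace H_-$.
  The positive part of a selfadjoint operator is trace-class exactly when the operator is dominated by a trace-class one.
  Since $X$ is invertible, $(XHX)_{\pm}$ is therefore trace-class if and only if $H_{\pm}$ is.
  So if $\trace H_{\pm} = \infty$, then $\trace (XHX)_{\pm} = \infty$.
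  Otherwise $H$ is trace-class with trace zero, and
  \begin{equation*}
    \trace(XHX) = \trace H - \theta \sum_j \angles{Hy_j,y_j} = \trace H - \theta \sum_j \trace(\rho_j H) = (1-\theta) \trace H = 0.
  \end{equation*}
  In both cases $\trace (XHX)_+ = \trace (XHX)_-$, as required.
\end{proof}

\begin{remark}
  Our results determine $\D(T)$ only up to a constant; they are not an exact membership test.
  The triangle example in the introduction shows that $c < 1$ is necessary in Theorem~\ref{thm:main}.
  The value of $c$ produced by the proof is very small, and we do not know the best one.
  We also do not know whether the additional zeros in Theorem~\ref{thm:infinite}(ii) can be dispensed with at the price of a smaller constant.
\end{remark}

\end{document}
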